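\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Moment Lyapunov exponents of all real orders\\ for the fractional parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $\partial_tu=-(-\Delta)^{\alpha/2}u+u\dot W$ on $\R^d$, where $\alpha\in(0,2]$ and $\dot W$ is a Gaussian noise with power-law covariance in time and space. Chen, Hu, Song and Song found the precise $p$-th moment Lyapunov exponents of the Stratonovich and Skorohod solutions for $p=1$ and $p\ge2$. Under the same conditions we find them for every real $p$. For the Stratonovich solution with $\alpha<2$, their formula holds down to $p=d/(d+\alpha)$ and is false below this value, where the growth rate of $\|u(t,x)\|_p$ stops depending on $p$. We show that this frozen rate is the almost sure growth rate of the solution, and we prove the full large deviation principle for $\log u(t,x)$.
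\end{abstract}

\section{Introduction}

Let $\dot W$ be a centered Gaussian noise with covariance
\[
\E[\dot W(r,x)\dot W(s,y)]=K(r-s,x-y),\qquad K(s,x)=|s|^{-\beta_0}\gamma(x),
\]
where $\beta_0\in[0,1)$, and either $\gamma(x)=|x|^{-\beta}$ with $\beta<d$, or $\gamma(x)=\prod_{j=1}^d|x_j|^{-\beta_j}$ with $\beta_j\in[0,1)$ and $\beta:=\sum_j\beta_j$. We assume $\beta>0$. (If $\beta=0$ the noise is constant in space and the solution is an explicit lognormal variable.) For $\alpha\in(0,2]$ we consider
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=-(-\Delta)^{\alpha/2}u+u\dot W(t,x),\qquad u(0,\cdot)\equiv1 .
\end{equation}
An initial condition lying between two positive constants would change the solution only by bounded factors.

Let $X,X'$ be independent isotropic stable processes with generator $-(-\Delta)^{\alpha/2}$, started at $0$ and independent of $W$. Put
\[
Q_t=\int_0^t\!\!\int_0^tK(r-s,X_r-X_s)\,drds,\qquad R_t=\int_0^t\!\!\int_0^tK(r-s,X_r-X'_s)\,drds .
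\]
The following facts are taken from \cite{Song,CHSS}.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{weak}
\beta<\alpha,
\end{equation}
then \eqref{pam} has a unique mild Skorohod solution $u^1$, and $\E[u^1(t,x)^2]=\E e^{R_t}$.
\item[(ii)] If
\begin{equation}\label{strong}
\alpha\beta_0+\beta<\alpha,
\end{equation}
then one can define, for $\rho\in[0,1]$,
\[
u^\rho(t,x)=\E_X\exp\Big(\int_0^t\dot W(t-s,x+X_s)\,ds-\frac\rho2Q_t\Big),
\]
where $\E_X$ averages over the path only. The case $\rho=0$ is the Stratonovich solution and the case $\rho=1$ is the Skorohod solution.
\end{enumerate}
Our standing assumption is that of \cite{CHSS}:
\begin{center}
(H)\quad either \eqref{strong} holds and $\rho\in[0,1]$, or \eqref{weak} holds and $\rho=1$.
\end{center}
Set
\[
a=\frac{\alpha}{\alpha-\beta}>1,\qquad \chi=\frac{2\alpha-\beta-\alpha\beta_0}{\alpha-\beta},
\]
\[
\M=\sup_g\Big\{\frac12\int_{[0,1]^2}\int_{\R^{2d}}K(r-s,x-y)g^2(r,x)g^2(s,y)\,dxdydrds-\int_0^1\mathcal E(g(s,\cdot))\,ds\Big\}.
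\]
Here $\mathcal E$ is the Dirichlet form of $X$, and the supremum is over $g$ of finite energy with $\|g(s,\cdot)\|_{L^2}=1$ for all $s$. Under \eqref{weak}, $\M$ is finite by \cite{CHSS}, and it is positive, as one sees by dilating a fixed $g$. For a positive random variable $F$ we write $\|F\|_p=(\E F^p)^{1/p}$ for real $p\neq0$, and $\|F\|_0=\exp\E\log F$. This quantity is nondecreasing in $p$.

\begin{theoremA}[{Chen, Hu, Song and Song \cite[Theorem 1.1]{CHSS}}]
Assume {\rm(H)}. If $p=1$ or $p\ge2$, then $\lim_{t\to\infty}t^{-\chi}\log\|u^\rho(t,x)\|_p=(p-\rho)^a\M$. In particular, $t^{-\chi}\log\E e^{R_t}\to2\M$ under \eqref{weak}, and $t^{-\chi}\log\E e^{Q_t/2}\to\M$ under \eqref{strong}.
\end{theoremA}

The aim of this article is to remove the restriction on $p$. Let $d_*$ be the number of coordinates on which $\gamma$ depends, so that $d_*=d$ unless some $\beta_j$ vanishes. Define
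\[
p_*=\begin{cases}d_*/(d_*+\alpha),&\alpha<2,\\ 0,&\alpha=2,\end{cases}
\qquad \lambda(p)=\big(\max\{p,p_*\}-\rho\big)_+^a\,\M .
\]
Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H)}. For every $p\in\R$ and $x\in\R^d$,
\[
\lim_{t\to\infty}t^{-\chi}\log\|u^\rho(t,x)\|_p=\lambda(p).
\]
\end{theorem}

The second theorem describes $\log u^\rho$ itself. Put
\[
\ell=(p_*-\rho)_+^a\M,\qquad \Lambda(p)=p\lambda(p),\qquad \mathcal I(y)=\sup_{p>0}\{py-\Lambda(p)\}.
\]

\begin{theorem}\label{second}
Assume {\rm(H)} and fix $x\in\R^d$.
\begin{enumerate}
\item[\rm(i)] The following limits hold:
\begin{align*}
\lim_{t\to\infty}t^{-\chi}\log\P\big(\log u^\rho(t,x)\ge yt^\chi\big)&=-\mathcal I(y)&&\text{for }y>\ell,\\
\lim_{t\to\infty}t^{-\chi}\log\P\big(\log u^\rho(t,x)\le yt^\chi\big)&=-\infty&&\text{for }y<\ell.
\end{align*}
\item[\rm(ii)] The process $t\mapsto u^\rho(t,x)$, $t\ge1$, has a continuous version, and for this version
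\[
\lim_{t\to\infty}t^{-\chi}\log u^\rho(t,x)=\ell\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

Since $\mathcal I$ is continuous and strictly increasing on $[\ell,\infty)$, part (i) is a full large deviation principle at speed $t^\chi$. We comment on these statements and then review related work.
\begin{enumerate}
\item[(i)] The natural extrapolation of Theorem A is $(p-\rho)_+^a\M$ for all $p$. It is correct if $\alpha=2$ or $\rho\ge p_*$, and in particular for the Skorohod solution. In all other cases it fails exactly for $p<p_*$. The function $\lambda$ is strictly increasing precisely on $[\max\{p_*,\rho\},\infty)$, which identifies the whole range of intermittency.
\item[(ii)] For $\alpha<2$ the Stratonovich solution satisfies
\[
\log u^0(t,x)\sim\Big(\frac{d_*}{d_*+\alpha}\Big)^{\frac{\alpha}{\alpha-\beta}}\M\,t^\chi\qquad\text{almost surely.}
\]
Thus the quenched and annealed growth rates differ only by an explicit factor, which does not depend on $\beta_0$. Heuristically, a jump to a given site at distance $D$ has probability $D^{-d-\alpha}$, and it offers a choice among $D^d$ nearly independent environments. The $p$-th moment ignores such jumps only if $\sum_{z\in\Z^d\setminus\{0\}}|z|^{-(d+\alpha)p}<\infty$. This is a freezing transition of the kind found in the random energy model \cite{Derrida}.
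\item[(iii)] If $\rho<p_*$, then $\Lambda$ has a corner at $p_*$, and $\mathcal I(y)=p_*(y-\ell)$ for $\ell\le y\le\Lambda'(p_*+)$. The G\"artner--Ellis theorem gives no lower bound inside this interval, and we treat it directly.
\item[(iv)] When $\lambda(p)=0$, the theorem says that $\log\|u^\rho(t,x)\|_p=o(t^\chi)$. We do not determine the lower order behavior in that case.
\end{enumerate}

For the Laplacian, precise exponents of integer order were obtained in \cite{CHSX,Chen}. L\^e \cite{Le} reached all real $p\ge2$ by hypercontractivity, and \cite{CHSS} uses the same device. It yields no upper bound below $p=2$, although the lower bound in \cite{CHSS} covers $p\ge1$. The recent work \cite{GSW} on fractional diffusion equations with time-independent noise also concerns $p\in\{1\}\cup[2,\infty)$. For noise that is white in time, the exponents of all positive orders are known for space-time white noise in one dimension \cite{DT,GL}, by exact formulas, and their existence for $p\ge1$ is proved in a general setting in \cite{BCCK}.

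The closest precedent for remark (ii) is due to Molchanov and Zhang \cite{MZ}. They showed that long jumps make the quenched and annealed asymptotics comparable on the lattice, for a time-independent i.i.d.\ Weibull potential. See \cite{KP} for related effects with Poissonian potentials. The idea of a long jump to a favorable site comes from that literature. Our upper bound combines fractional moments with coarse graining, as is done for directed polymers \cite{Lacoin}. The coarse graining is supplied by Maurey's empirical method \cite{Pisier}. Negative moments of the Skorohod solution are handled by Borell's reverse hypercontractivity \cite{Borell}; see \cite{LX} for a related use of Gaussian moment comparison. The constant $\M$ enters our proofs only through the last sentence of Theorem A.

The paper is organized as follows. Section 2 rescales the model and compares the noise with a smooth one. Section 3 partitions the path space of the stable process. Sections 4 and 5 contain the lower and upper bounds of Theorem \ref{main}, and Section 6 proves Theorem \ref{second}. Two technical lemmas are proved in the Appendix.

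\section{Asymptotic bounds by comparison method}

The projection of $X$ onto a set of coordinates is again isotropic stable. Deleting the coordinates on which $\gamma$ does not depend therefore leaves the law of $u^\rho(\cdot,x)$ unchanged, and hence also $\M$, by Theorem A. So we assume from now on that $d_*=d$. Constants $C$ never depend on the parameter $T\ge1$ introduced below.

For measures on $\R^{1+d}$ write $\la\mu,\mu'\ra=\iint K(y-y')\mu(dy)\mu'(dy')$ and $\|\mu\|^2=\la\mu,\mu\ra$. Let $\mathbf e_y$ be the Dirac mass at $y$, and define
\[
L_\tau=\int_0^\tau\mathbf e_{(\tau-s,\,T^{1/\alpha}X_s)}\,ds,\qquad L=L_1 .
\]
The measures $L'_\tau$ and $L'$ are defined in the same way from $X'$. If $T=t^\chi$, then $t^{2-\beta_0-\beta/\alpha}=T^{1-\beta/\alpha}$. By self-similarity of $X$ and homogeneity of $K$, the process $(u^\rho(\tau t,x))_{\tau>0}$ then has the same law as
\[
Z(\tau)=\E_X\exp\Big(\sqrt T\,W(L_\tau)-\frac\rho2T\|L_\tau\|^2\Big).
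\]
We write $Z=Z(1)$. In terms of multiple Wiener integrals,
\begin{equation}\label{chaos}
Z(\tau)=\sum_{k\ge0}\frac{T^{k/2}}{k!}I_k\Big(\E_X\big[e^{\frac{1-\rho}2T\|L_\tau\|^2}L_\tau^{\otimes k}\big]\Big).
\end{equation}
When $\rho=1$ the exponential factor is omitted, and \eqref{chaos} is the Skorohod solution under \eqref{weak} alone. Multiplying $K$ by $c>0$ has the same effect as replacing $T$ by $c^aT$. Hence Theorem A gives, for every $c>0$,
\begin{align}
\lim_{T\to\infty}\tfrac1T\log\E\exp\big(cT\la L,L'\ra\big)&=2c^a\M&&\text{under \eqref{weak}},\label{mutual}\\
\lim_{T\to\infty}\tfrac1T\log\E\exp\big(\tfrac c2T\|L\|^2\big)&=c^a\M&&\text{under \eqref{strong}}.\label{self}
\end{align}

We can write $K(y)=\prod_j|y_j|^{-b_j}$ with $0<b_j<2$, where the $y_j$ are blocks of coordinates of $y=(s,x)$. The time block is absent if $\beta_0=0$. For $\e\in\{1,\frac12,\frac13,\dots\}$ let
\[
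K_\e(y)=\prod_j(\e^2+|y_j|^2)^{-b_j/2}
=C\int_{v_j>0}e^{-\e^2\sum_jv_j}\prod_je^{-v_j|y_j|^2}v_j^{b_j/2-1}\,dv_j .
\]
This formula shows that $K_\e$, $K-K_\e$ and $K_{\e'}-K_\e$ (for $\e'<\e$) are nonnegative and nonnegative definite. We may therefore realize $W$ as a series of independent noises whose partial sums $W_\e$ have covariance $K_\e$. The forms associated with $K_\e$ and $K-K_\e$ carry the subscripts $\e$ and $\perp$, respectively. Put
\[
A_\tau=\exp\Big(\sqrt T\,W_\e(L_\tau)-\frac\rho2T\|L_\tau\|_\e^2\Big),\qquad Z_\e(\tau)=\E_XA_\tau,\qquad Z_\e=Z_\e(1).
\]
If $\rho=1$, then \eqref{chaos} gives $Z_\e(\tau)=\E[Z(\tau)\,|\,W_\e]$. Moreover $\E Z_\e(\tau)^2=\E e^{T\la L_\tau,L'_\tau\ra_\e}$ increases to $\E Z(\tau)^2$ as $\e\to0$. Thus $Z_\e(\tau)\to Z(\tau)$ in $L^2$, and in particular $Z(\tau)\ge0$.

\begin{lemma}\label{rough}
Under \eqref{weak}, for every $c>0$,
\[
\lim_{\e\to0}\limsup_{T\to\infty}\sup_{\tau\le2}\frac1T\log\E\exp\big(cT\la L_\tau,L'_\tau\ra_\perp\big)=0 .
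\]
Under \eqref{strong} the same is true with $\|L_\tau\|_\perp^2$ in place of $\la L_\tau,L'_\tau\ra_\perp$.
\end{lemma}

\begin{proof}
For $0<\eta\le2$,
\[
0\le K-K_\e\le K\sum_j\min\{1,\e^2/|y_j|^2\}\le\e^\eta\sum_jK^{(j)},\qquad K^{(j)}(y)=|y_j|^{-\eta}K(y).
\]
If $\eta$ is small, each $K^{(j)}$ belongs to the class of Section 1 and satisfies \eqref{weak}, respectively \eqref{strong}. Enlarge the time interval to $[0,2]$, separate the terms by H\"older's inequality, and rescale to $[0,1]$. Then \eqref{mutual}, respectively \eqref{self}, applied to each $K^{(j)}$, bounds the upper limit in $T$ by a finite sum of positive powers of $C\e^\eta$.
\end{proof}

\section{A partition of the path space of the stable process}

In this section we assume only \eqref{weak}. Fix $\e$ and let $b=K_\e(0)^{1/2}$, so that $\|\mu\|_\e\le b$ for every probability measure $\mu$. For $c\ge0$ put
\[
F_c=\exp\big(\tfrac c2T\|L\|_\e^2\big),\qquad\text{so that}\qquad1\le F_c\le e^{cb^2T/2}.
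\]

On $[0,1]$ write $X=Y+J$, where $J$ is the sum of the jumps of length greater than $1$. If $\alpha=2$, then $J\equiv0$. The processes $Y$ and $J$ are independent, and $J$ is compound Poisson with jump intensity $\Pi(dz)=C|z|^{-d-\alpha}1_{\{|z|>1\}}dz$. Let $n$ be the number of jumps of $J$, and let $w_i\in\Z^d$ be such that the $i$-th jump lies in $w_i+[0,1)^d$. Set
\[
\omega=(n;w_1,\dots,w_n),\qquad m=\Big\lceil\sup_{s\le1}|Y_s|\Big\rceil .
\]
Since $Y$ has bounded jumps, $\P(m\ge k)\le Ce^{-k}$ by \cite[Theorems 25.3 and 25.18]{Sato}. For $\sigma>p_*$ we have $S_\sigma:=\sum_{z\in\Z^d}\Pi(z+[0,1)^d)^\sigma<\infty$. Hence, for every $C$,
\begin{equation}\label{renyi}
\sum_{w}(n+2)^C\,\P(\omega=w)^\sigma\le\sum_{n\ge0}(n+2)^C\frac{S_\sigma^n}{(n!)^\sigma}<\infty\qquad(\sigma>p_*),
\end{equation}
where the first sum runs over the possible values $w=(n;w_1,\dots,w_n)$.

The next lemma is the usual Fourier positivity argument for moments of intersection functionals.

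\begin{lemma}\label{positive}
We have $\E[F_c\,|\,J]\le\E[F_c\,|\,J\equiv0]\le C\,\E F_c$.
\end{lemma}

\begin{proof}
Write $K_\e(s,x)=k(s)\int e^{i\xi\cdot x}\nu(d\xi)$ with $k\ge0$ and $\nu$ a finite positive measure. For an integer $q\ge1$,
\[
\E[\|L\|_\e^{2q}\,|\,J]=\int e^{i\Theta(J)}\,\E e^{i\Theta(Y)}\prod_{j=1}^qk(r_j-s_j)\,\nu(d\xi_j)\,dr_j\,ds_j,
\]
where $\Theta(f)=T^{1/\alpha}\sum_j\xi_j\cdot(f_{r_j}-f_{s_j})$. The variable $\Theta(Y)$ is symmetric and infinitely divisible, so $\E e^{i\Theta(Y)}>0$. The integral is therefore largest when $J\equiv0$. Summing the exponential series gives the first inequality. The second holds with $C=1/\P(J\equiv0)$.
\end{proof}

\begin{lemma}\label{cover}
For $\delta>0$ there is $C=C(\e,\delta)$ with the following property. Each event $\{\omega=w,\ m=k\}$ is a disjoint union of at most $(T(k+n+2))^C$ events, called cells, on each of which $L$ is within $\|\cdot\|_\e$-distance $\delta$ of a deterministic measure.
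\end{lemma}

\begin{proof}
On this event, $X$ stays in the union of the $n+1$ balls of radius $k+n\sqrt d$ centered at the partial sums of the $w_i$. Since $\|\mathbf e_y-\mathbf e_{y'}\|_\e^2=2K_\e(0)-2K_\e(y-y')$, the map $y\mapsto\mathbf e_y$ is uniformly continuous. Hence there is a deterministic set $G$ of at most $CT^{d/\alpha}(k+n+1)^{d+1}$ points such that $L$ is within $\delta/2$ of a probability measure $\mu$ on $G$.

Let $N_0=\lceil4b^2/\delta^2\rceil$. If $y_1,\dots,y_{N_0}$ are sampled independently from $\mu$, the mean of $\|\mu-N_0^{-1}\sum_i\mathbf e_{y_i}\|_\e^2$ is at most $b^2/N_0\le\delta^2/4$. So $L$ is within $\delta$ of one of the at most $|G|^{N_0}$ measures $N_0^{-1}\sum_i\mathbf e_{y_i}$ with $y_i\in G$. Enumerate these measures and assign each path to the first one that works.
\end{proof}

We write $f\approx g$ if $\lim_{\e\to0}\limsup_{\delta\to0}\limsup_{T\to\infty}|f-g|=0$. For $c>0$ put
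\[
v_c=2ac^{a-1}\M,\qquad h_c=(a-1)c^a\M,\qquad\text{so that}\qquad\tfrac c2v_c-h_c=c^a\M .
\]

\begin{proposition}\label{cell}
Let $c>0$. For every $\e$,
\begin{equation}\label{Fupper}
\limsup_{T\to\infty}\tfrac1T\log\E F_c\le c^a\M .
\end{equation}
Moreover, for all $\e,\delta$ and large $T$ one can choose a cell $B\subset\{J\equiv0,\ m\le T^2\}$ such that $\psi=\E[L\,|\,B]$ satisfies
\begin{equation}\label{cellprop}
\tfrac1T\log\P(B)\approx-h_c,\qquad\|\psi\|_\e^2\approx v_c,\qquad\E[\|L\|_\e^2\,|\,B]\approx v_c .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{positive}, $\E[F_c;J\equiv0]\ge\P(J\equiv0)\E F_c$. The event $\{m>T^2\}$ contributes at most $Ce^{CT-T^2}$ to the left side, while $\E F_c\ge1$. What remains consists of at most $T^C$ cells, so one of them satisfies $\E[F_c;B]\ge T^{-C}\E F_c$. On $B$ we have $\|L-\psi\|_\e\le2\delta$, and hence $|\|L\|_\e^2-\|\psi\|_\e^2|\le4b\delta$. Therefore
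\begin{equation}\label{pigeon}
\P(B)\exp\big(\tfrac c2T\|\psi\|_\e^2\big)\ge T^{-C}e^{-2cb\delta T}\,\E F_c .
\end{equation}
Since $K\ge K_\e$, Jensen's inequality gives $\E e^{cT\la L,L'\ra}\ge\P(B)^2e^{cT\|\psi\|_\e^2}$. Combining this with \eqref{mutual} and \eqref{pigeon} and letting $\delta\to0$ proves \eqref{Fupper}.

Let $\theta,\theta'>1$ be conjugate exponents. By H\"older's inequality and $2\la L,L'\ra_\e\le\|L\|_\e^2+\|L'\|_\e^2$,
\[
\E e^{(c/\theta)T\la L,L'\ra}\le(\E F_c)^{2/\theta}\big(\E e^{(c\theta'/\theta)T\la L,L'\ra_\perp}\big)^{1/\theta'} .
\]
Use \eqref{mutual} and Lemma \ref{rough}, and let $\theta\downarrow1$. Together with \eqref{Fupper}, this gives $\frac1T\log\E F_c\approx c^a\M$.

For every $c'>0$, Jensen's inequality and \eqref{Fupper} give
\[
\tfrac1T\log\P(B)+\tfrac{c'}2\|\psi\|_\e^2\le\tfrac1T\log\E F_{c'}\le(c')^a\M+o(1).
\]
For $c'=c$ the left side is $\approx c^a\M$, by \eqref{pigeon}. Subtracting, we get $\frac{c'-c}2\|\psi\|_\e^2\le((c')^a-c^a)\M$ up to an error $\approx0$. Letting $c'\to c$ from both sides yields $\|\psi\|_\e^2\approx v_c$. The other two assertions follow.
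\end{proof}

\section{On the lower bound}

We prove here that
\begin{equation}\label{lower}
\liminf_{T\to\infty}\tfrac1T\log\|Z\|_p\ge\lambda(p),
\end{equation}
for all $p$ under \eqref{strong}, and for $p\ge1$ when $\rho=1$ under \eqref{weak}. The remaining case is treated in Subsection \ref{skor}.

The key step is to move the cell of Proposition \ref{cell} to many distant locations by one early jump.

\begin{proposition}\label{jump}
Assume \eqref{strong}. Let $c>0$, $\kappa\ge0$ and $N=\lceil e^{\kappa T}\rceil$. If $\alpha=2$, assume $\kappa=0$ and read $\kappa/p_*$ as $0$. There are centered jointly Gaussian variables $G_1,\dots,G_N$ such that
\begin{equation}\label{cov}
\lim_{T\to\infty}\max_{i,j}\big|\E G_iG_j-v_c1_{\{i=j\}}\big|=0
\end{equation}
and, with a deterministic error term,
\begin{equation}\label{pathwise}
\frac1T\log Z\ge-h_c-\frac{\kappa}{p_*}-\frac\rho2v_c+\frac1{\sqrt T}\max_iG_i-o(1).
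\end{equation}
\end{proposition}

\begin{proof}
Let $B$ and $\psi$ be as in Proposition \ref{cell}, and write $B=\{J\equiv0,\ Y\in B'\}$. If $\kappa=0$, take $B_1=B$ and $z_1=0$. Otherwise choose distinct points $z_1,\dots,z_N\in T^3\Z^d\setminus\{0\}$ with $|z_i|\le CT^3N^{1/d}$. Let $B_i$ be the event that $Y\in B'$ and that $J$ has exactly one jump, which occurs before time $1/T$ and lies in $z_i+[0,T^{-1-1/\alpha}]^d$. Then
\begin{equation}\label{Bi}
\P(B_i)\ge T^{-C}N^{-(d+\alpha)/d}\,\P(B)\ge T^{-C}e^{-\kappa T/p_*}\,\P(B),
\end{equation}
where $C$ may change from one expression to the next. Put $\psi_i=\E[L\,|\,B_i]$, and let $U_i$ be the spatial translation by $T^{1/\alpha}z_i$. All estimates below are uniform in $i$ and $j$.

On $B_i$, the measure $L$ is within $\|\cdot\|_\e$-distance $o(1)$ of the translate by $U_i$ of the corresponding measure for $Y$. Also, $Y$ has the same law given $B_i$ as given $B$. Hence
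\[
\|\psi_i-U_i\psi\|_\e=o(1),\qquad\E[\|L\|_\e^2\,|\,B_i]\approx v_c .
\]
For $i\neq j$, the supports of $U_i\psi$ and $U_j\psi$ are at spatial distance at least $T^{1/\alpha}(T^3-2T^2)$. Because $d_*=d$, we have $\sup_sK_\e(s,x)\to0$ as $|x|\to\infty$. Thus $\la\psi_i,\psi_j\ra_\e\approx v_c1_{\{i=j\}}$.

For the rough part, Jensen's inequality gives, for every $c'>0$,
\[
\|\psi_i\|_\perp^2\le\E[\|L\|_\perp^2\,|\,B_i]\le\frac1{c'T}\Big(\log\E e^{c'T\|L\|_\perp^2}-\log\P(B_i)\Big).
\]
By Lemma \ref{rough}, \eqref{cellprop} and \eqref{Bi}, the right side is at most $(h_c+\kappa/p_*)/c'$ up to an error $\approx0$. Since $c'$ is arbitrary, we conclude that
\[
\la\psi_i,\psi_j\ra\approx v_c1_{\{i=j\}},\qquad\E[\|L\|^2\,|\,B_i]\approx v_c .
\]
Let $G_i=W(\psi_i)$. Restricting to $B_i$ and applying Jensen's inequality once more, we obtain
\[
\log Z\ge\log\P(B_i)+\sqrt T\,G_i-\frac\rho2T\,\E[\|L\|^2\,|\,B_i].
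\]
A diagonal choice of $\e$ and $\delta$ as functions of $T$ now gives \eqref{cov} and \eqref{pathwise}.
\end{proof}

\subsection{Lower bound under the condition \eqref{strong}}

\noindent{\bf Step 1.} By Jensen's inequality, $\log Z\ge\sqrt T\,W(\E L)-\frac\rho2T\,\E\|L\|^2$. Moreover $\|\E L\|^2\le\E\|L\|^2=T^{-\beta/\alpha}\E Q_1\to0$. Hence
\begin{equation}\label{trivial}
\liminf_{T\to\infty}\tfrac1T\log\|Z\|_p\ge0\qquad\text{for all }p\in\R .
\end{equation}

\noindent{\bf Step 2.} If $p>\rho$, apply Proposition \ref{jump} with $c=p-\rho$ and $\kappa=0$. Since $\|e^{\sqrt TG_1}\|_p=e^{pT\E G_1^2/2}$, the lower limit in \eqref{lower} is at least $\frac c2v_c-h_c=(p-\rho)^a\M$. Steps 1 and 2 prove \eqref{lower} unless both $\rho<p_*$ and $p<p_*$.

\medskip
\noindent{\bf Step 3.} Let $\rho<p_*$, which forces $\alpha<2$. Take
\[
c=p_*-\rho,\qquad v=v_c,\qquad\kappa_*=p_*^2v/2 .
\]
Since $\frac c2v-h_c=\ell$, inequality \eqref{pathwise} becomes
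\begin{equation}\label{frozen}
\frac1T\log Z\ge\ell+\frac{\kappa_*-\kappa}{p_*}+\Big(\frac1{\sqrt T}\max_iG_i-p_*v\Big)-o(1).
\end{equation}
Choose $\kappa=\kappa_*$, so that $\sqrt{2\kappa v}=p_*v$. Lemma \ref{gauss}(i) shows that, for every $\delta>0$,
\[
\tfrac1T\log\P\big(Z\le e^{(\ell-\delta)T}\big)\to-\infty .
\]
For $q>0$ we have
\[
\E Z^{-q}\le e^{-q(\ell-\delta)T}+(\E Z^{-2q})^{1/2}\,\P\big(Z\le e^{(\ell-\delta)T}\big)^{1/2},
\]
and $\E Z^{-2q}\le e^{o(T)}$ by \eqref{trivial}. Therefore $\liminf\frac1T\log\|Z\|_{-q}\ge\ell$. By monotonicity in $p$, \eqref{lower} holds for all $p<p_*$.

\subsection{When $\rho=1$ and $p\ge1$ under the condition \eqref{weak}}

For $p=1$ we have $\E Z=1$. For $p>1$, take the cell $B$ of Proposition \ref{cell} with $c=p-1$. Since $Z_\e=\E[Z\,|\,W_\e]$, two applications of Jensen's inequality give
\[
\|Z\|_p\ge\|Z_\e\|_p\ge\P(B)\exp\Big(\frac p2T\|\psi\|_\e^2-\frac T2\E[\|L\|_\e^2\,|\,B]\Big).
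\]
Now \eqref{lower} follows from \eqref{cellprop}.

\section{On the upper bound}

Assume (H). For $\theta>1$ and fixed $\e$ define
\[
V=\big(\E_XA_1^\theta\big)^{1/\theta},
\]
which depends only on the smooth noise $W_\e$. We first estimate $V$ and then compare $Z$ with $V$.

\subsection{Upper bound for the smooth noise}

\begin{proposition}\label{smooth}
For every $\e$, every $\theta>1$ and every $p>\theta p_*$,
\[
\limsup_{T\to\infty}\tfrac1T\log\|V\|_p\le\theta^{a-1}(p-\rho)_+^a\M .
\]
\end{proposition}

\begin{proof}
Let $\sigma=p/\theta>p_*$ and $c=\theta(p-\rho)_+$. Since $\|V\|_p=\|\E_XA_1^\theta\|_\sigma^{1/\theta}$, in view of \eqref{Fupper} it suffices to prove
\begin{equation}\label{goal}
\|\E_XA_1^\theta\|_\sigma\le e^{o(T)}\,\E F_c .
\end{equation}
If $\sigma\ge1$, Minkowski's integral inequality bounds the left side by $\E\exp(\frac{\theta(p-\rho)}2T\|L\|_\e^2)\le\E F_c$. So let $\sigma<1$.

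Let $B$ be a cell of Lemma \ref{cover}, and let $\mu$ be its deterministic measure. Put
\[
f=\theta\sqrt TL,\qquad g=\theta\sqrt T\mu,\qquad D=\exp\big(-\tfrac{\theta\rho}2T\|L\|_\e^2\big),
\]
so that $A_1^\theta=De^{W_\e(f)}$. We factor out $e^{W_\e(g)}$, apply the Cameron--Martin formula, and then use the concavity of $z\mapsto z^\sigma$:
\begin{align*}
\E\big(\E_X[A_1^\theta;B]\big)^\sigma
&=e^{\frac{\sigma^2}2\|g\|_\e^2}\,\E\big(\E_X[De^{W_\e(f-g)+\sigma\la g,f-g\ra_\e};B]\big)^\sigma\\
&\le\big(\E_X[De^{\frac\sigma2\|g\|_\e^2+\sigma\la g,f-g\ra_\e+\frac12\|f-g\|_\e^2};B]\big)^\sigma\\
&=\big(\E_X[De^{\frac\sigma2\|f\|_\e^2+\frac{1-\sigma}2\|f-g\|_\e^2};B]\big)^\sigma
\le e^{\sigma\theta^2\delta^2T}\big(\E[F_c;B]\big)^\sigma .
\end{align*}
Since $z\mapsto z^\sigma$ is subadditive, summing over all cells gives
\[
\E\big(\E_XA_1^\theta\big)^\sigma\le e^{\sigma\theta^2\delta^2T}\sum_{w,k}\big(T(k+n+2)\big)^C\big(\E[F_c;\,\omega=w,\ m=k]\big)^\sigma .
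\]
For $k\le T^2$, Lemma \ref{positive} bounds the last expectation by $C\,\P(\omega=w)\,\E F_c$. For $k>T^2$, the independence of $\omega$ and $m$ bounds it by $Ce^{CT-k}\,\P(\omega=w)$. By \eqref{renyi} and $\E F_c\ge1$, the double sum is at most $T^C(\E F_c)^\sigma$ for large $T$. As $\delta$ is arbitrary, \eqref{goal} follows.
\end{proof}

\subsection{Removing the smoothing}

The uniformity in $\tau$ in the next lemma will be needed in Section 6.

\begin{lemma}\label{compare}
For $\theta>1$ and an integer $q\ge2$ there is $\e$ such that, for all large $T$,
\[
\E\big[(Z(\tau)/V)^q\big]\le e^T\qquad\text{for all }\tau\in[1,1+T^{-1/\chi}].
\]
\end{lemma}

\begin{proof}
Take $q$ independent paths, indicated by superscripts, and let
\[
S=\sum_{j<k}\la L^j_\tau,L^k_\tau\ra_\perp+\frac{1-\rho}2\sum_j\|L^j_\tau\|_\perp^2,
\]
the second sum being omitted if $\rho=1$. Then
\begin{equation}\label{condmom}
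\E[Z(\tau)^q\,|\,W_\e]\le\E_X\Big[e^{TS}\prod_{j=1}^qA^j_\tau\Big].
\end{equation}
Indeed, under \eqref{strong}, integrating out $W-W_\e$ gives equality. If $\rho=1$ and only \eqref{weak} holds, do this computation for $Z_{\e'}(\tau)$ with $\e'<\e$, use $K_{\e'}-K_\e\le K-K_\e$, and let $\e'\to0$ by Fatou's lemma.

Write $A^j_\tau=A^j_1\cdot(A^j_\tau/A^j_1)$ and apply H\"older's inequality in \eqref{condmom}, with conjugate exponents $\theta$ and $\theta'$. The first factor is $V^q$. Dividing by it and using Jensen's inequality, we get
\[
\E\big[(Z(\tau)/V)^q\big]\le\Big(\E\Big[e^{\theta'TS}\prod_j(A^j_\tau/A^j_1)^{\theta'}\Big]\Big)^{1/\theta'} .
\]
By uniform continuity of $y\mapsto\mathbf e_y$, we have $\|L_\tau-L_1\|_\e\to0$ as $\tau\downarrow1$, uniformly in the path and in $T$. Given the paths, the product is a lognormal variable, and its mean is therefore $e^{o(T)}$ uniformly. Finally, H\"older's inequality and Lemma \ref{rough} give $\E e^{\theta'TS}\le e^{T/2}$ for small $\e$ and large $T$.
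\end{proof}

Let $p'>p>p_*$. Choose $\theta>1$ with $p'>\theta p_*$, and an integer $q\ge2$ with $1/p'+1/q\le1/p$. Then $\|Z\|_p\le\|V\|_{p'}\|Z/V\|_q$. Proposition \ref{smooth} and Lemma \ref{compare} give
\[
\limsup_{T\to\infty}\tfrac1T\log\|Z\|_p\le\theta^{a-1}(p'-\rho)_+^a\M+\tfrac1q .
\]
Letting $q\to\infty$, $\theta\downarrow1$ and $p'\downarrow p$, we obtain
\begin{equation}\label{upper}
\limsup_{T\to\infty}\tfrac1T\log\|Z\|_p\le\lambda(p)
\end{equation}
for $p>p_*$. Since $\|Z\|_p$ is nondecreasing in $p$, while $\lambda$ is continuous and constant on $(-\infty,p_*]$, \eqref{upper} holds for all real $p$.

\subsection{When $\rho=1$ and $p<1$ under the condition \eqref{weak}}\label{skor}

It remains to prove \eqref{lower} in this case, where $\lambda(p)=0$. For $0<p<1<q$, the convexity of $s\mapsto\log\E Z^s$ and $\E Z=1$ give
\[
\log\E Z^p\ge-\frac{1-p}{q-1}\log\E Z^q .
\]
By \eqref{upper}, $\liminf\frac1T\log\E Z^p\ge-(1-p)q(q-1)^{a-1}\M$. This tends to $0$ as $q\downarrow1$, because $a>1$.

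For $p\le0$ we use Borell's inequality \cite{Borell} for the Ornstein--Uhlenbeck semigroup $(P_s)$ of $W$. It states that $\|P_sF\|_{p}\ge\|F\|_{p'}$ whenever $F\ge0$, $p<p'<1$ and $e^{-2s}\le(1-p')/(1-p)$. Take $p'=1/2$ and $e^{2s}=2(1-p)$. Let $\widetilde Z$ be the Skorohod solution with $W$ replaced by $e^sW$. By \eqref{chaos}, $Z=P_s\widetilde Z$, so
\[
\|Z\|_p\ge\|\widetilde Z\|_{1/2}.
\]
The variable $\widetilde Z$ has the law of $Z$ with $T$ replaced by $e^{2sa}T$. The right side is therefore at least $e^{-o(T)}$, by the case just treated. This completes the proof of Theorem \ref{main}. \qed

\section{Large deviations and almost sure asymptotics}

\begin{proof}[Proof of Theorem \ref{second}(i)]
By Theorem \ref{main}, $\frac1T\log\E Z^p\to\Lambda(p)$ for every real $p$. Chebyshev's inequality with $p\to-\infty$ gives the assertion for $y<\ell$. With $p>0$ it gives the upper bound for $y>\ell$.

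For the lower bound, let $\bar p=\max\{p_*,\rho\}$ and $y_1=\Lambda'(\bar p+)$. On $(\bar p,\infty)$ the function $\Lambda'$ is continuous and increases from $y_1$ to $\infty$. So every $y>y_1$ is an exposed point of the Legendre transform of $\Lambda$, which equals $\mathcal I$ on $[\ell,\infty)$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ} and the continuity of $\mathcal I$ give the lower bound for such $y$. If $\rho\ge p_*$, then $y_1=0=\ell$ and we are done.

Suppose that $\rho<p_*$, and use the notation of \eqref{frozen}. Then $y_1=\ell+p_*v/2$. Each $y\in(\ell,y_1]$ is a subgradient of $\Lambda$ at $p_*$, so $\mathcal I(y)=p_*(y-\ell)$. Choose $\kappa=\kappa_*-p_*(y-\ell)\in[0,\kappa_*)$. By \eqref{frozen}, for $\delta>0$ and large $T$,
\[
\P(\log Z\ge yT)\ge\P\big(\max_iG_i>(p_*v+\delta)\sqrt T\big).
\]
Apply Lemma \ref{gauss}(ii) and let $\delta\to0$. This gives
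\[
\liminf_{T\to\infty}\tfrac1T\log\P(\log Z\ge yT)\ge\kappa-\kappa_*=-\mathcal I(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(ii)]
A continuous version exists by Lemma \ref{modulus} and Kolmogorov's theorem. For an integer $n$ let $T=n^\chi$. The solution on $[n,n+1]$ has the law of $Z(\tau)$, $\tau\in[1,1+1/n]$. Fix $\delta\in(0,1/2)$. By the Borel--Cantelli lemma it suffices to show that
\begin{equation}\label{BC}
\P\Big(\sup_{1\le\tau\le1+1/n}\big|\tfrac1T\log Z(\tau)-\ell\big|>4\delta\Big)
\end{equation}
is summable in $n$.

{\bf Step 1.} Let $\eta=(1-\beta_0)/8$, and let $H$ be the $\eta$-H\"older seminorm of $Z(\cdot)$ on $[1,2]$. Kolmogorov's theorem and Lemma \ref{modulus}, with a fixed exponent larger than $1/\eta$, give $\E H\le e^{C_1T}$. Put $D=(C_1+2)/\eta$, and take a grid in $[1,1+1/n]$ with mesh at most $e^{-DT}$ and at most $2e^{DT}$ points. Outside an event of probability $e^{-T}$, each value $Z(\tau)$ is within $e^{-T}$ of the value at a grid point. Since $\ell\ge0$, it is enough to prove that $e^{(\ell-\delta)T}\le Z(\tau)\le e^{(\ell+3\delta)T}$ on the grid, outside events of summable probability.

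{\bf Step 2.} The variable $Z(\tau)$ has the law of $u^\rho(\tau n,x)$. By part (i), for large $n$,
\[
\P\big(Z(\tau)<e^{(\ell-\delta)T}\big)\le e^{-(D+1)T}\qquad\text{for all }\tau\in[1,1+1/n].
\]
A union bound over the grid gives the lower estimate.

{\bf Step 3.} Choose $\theta>1$ and $p>\theta p_*$ with $\theta^{a-1}(p-\rho)_+^a\M<\ell+\delta$. Choose an integer $q\ge(D+2)/\delta$, and then $\e$ as in Lemma \ref{compare}. For large $n$, Proposition \ref{smooth} and Lemma \ref{compare} give
\[
\P\big(V>e^{(\ell+2\delta)T}\big)\le e^{-p\delta T},\qquad\P\big(Z(\tau)>e^{\delta T}V\big)\le e^{-(D+1)T}.
\]
The first event does not depend on $\tau$, and the second bound can be summed over the grid. Hence \eqref{BC} is summable.
\end{proof}

\section{Appendix}

\begin{lemma}\label{gauss}
Let $v>0$, $\kappa\ge0$ and $N=\lceil e^{\kappa T}\rceil$. Let $G_1,\dots,G_N$ be centered and jointly Gaussian, with $\max_{i,j}|\E G_iG_j-v1_{\{i=j\}}|\to0$ as $T\to\infty$.
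\begin{enumerate}
\item[\rm(i)] If $0<y<\sqrt{2\kappa v}$, then $\frac1T\log\P(\max_iG_i\le y\sqrt T)\to-\infty$.
\item[\rm(ii)] If $y>\sqrt{2\kappa v}$, then $\liminf\frac1T\log\P(\max_iG_i>y\sqrt T)\ge\kappa-y^2/(2v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho=\varrho_T\to0$ be a positive upper bound for the correlations of distinct $G_i$. Let $x_T=y/\min_i(\E G_i^2)^{1/2}$, which tends to $y/\sqrt v$. Normalize the $G_i$ and apply Slepian's inequality. With independent standard normal variables $\xi_0,\dots,\xi_N$, this gives
\[
\P\big(\max_iG_i\le y\sqrt T\big)\le\P\Big(\sqrt\varrho\,\xi_0+\sqrt{1-\varrho}\max_{i\ge1}\xi_i\le x_T\sqrt T\Big).
\]
In case (i), choose $\eta>0$ with $x:=y/\sqrt v+2\eta<\sqrt{2\kappa}$. For large $T$ the right side is at most
\[
e^{-\eta^2T/(2\varrho)}+\exp\big(-N\,\P(\xi_1>x\sqrt T)\big),
\]
and both terms decay faster than exponentially in $T$. In case (ii), pass to complements and restrict to $\{\xi_0\ge0\}$. The probability in question is then at least $\frac14\min\{1,\,N\,\P(\xi_1>x_T\sqrt{T/(1-\varrho)})\}$, which has the stated rate.
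\end{proof}

\begin{lemma}\label{modulus}
Assume {\rm(H)}. For $q\ge2$ there is $C$ such that, for $T\ge1$ and $1\le\sigma<\tau\le2$,
\[
\big(\E|Z(\tau)-Z(\sigma)|^q\big)^{1/q}\le e^{CT}(\tau-\sigma)^{(1-\beta_0)/4}.
\]
\end{lemma}

\begin{proof}
Put $h=\tau-\sigma$ and
\[
S_{\tau\sigma}=(q-1)T\la L_\tau,L'_\sigma\ra+\frac{1-\rho}2T\big(\|L_\tau\|^2+\|L'_\sigma\|^2\big),
\]
the last term being omitted if $\rho=1$. Nelson's hypercontractivity theorem \cite[Chapter 5]{Janson} states that $(\E|F|^q)^{2/q}\le\sum_k(q-1)^k\E F_{(k)}^2$, where $F_{(k)}$ is the component of $F$ in the $k$-th chaos. By \eqref{chaos} and $S_{\sigma\sigma}\le S_{\tau\tau}$,
\begin{align*}
\big(\E|Z(\tau)-Z(\sigma)|^q\big)^{2/q}&\le\E e^{S_{\tau\tau}}+\E e^{S_{\sigma\sigma}}-2\,\E e^{S_{\tau\sigma}}\\
&\le2\,\E\big[e^{S_{\tau\tau}}\min\{1,|S_{\tau\tau}-S_{\tau\sigma}|\}\big]\\
&\le2\big(\E e^{2S_{\tau\tau}}\big)^{1/2}\big(\E|S_{\tau\tau}-S_{\tau\sigma}|\big)^{1/2}.
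\end{align*}
By \eqref{mutual}, \eqref{self}, scaling and H\"older's inequality, $\E e^{2S_{\tau\tau}}\le e^{CT}$.

It remains to show that $\E|S_{\tau\tau}-S_{\tau\sigma}|\le CTh^{1-\beta_0}$. We have $\E\gamma(X_r-X'_s)=C(r+s)^{-\beta/\alpha}\le Cr^{-\beta/\alpha}$. Therefore
\begin{align*}
\E|\la L_\tau,L'_\tau\ra-\la L_\tau,L'_\sigma\ra|
&\le C\int_0^\tau r^{-\beta/\alpha}\Big(\int_\R\big||s|^{-\beta_0}-|s-h|^{-\beta_0}\big|\,ds+\int_\sigma^\tau|r-s|^{-\beta_0}ds\Big)dr\\
&\le Ch^{1-\beta_0}.
\end{align*}
If $\rho<1$, then \eqref{strong} holds. In that case $\|L'_\tau\|^2=T^{-\beta/\alpha}Q_\tau(X')$ is nondecreasing in $\tau$ and has mean $CT^{-\beta/\alpha}\tau^{2-\beta_0-\beta/\alpha}$. Hence $\E|\|L'_\tau\|^2-\|L'_\sigma\|^2|\le Ch$, which completes the proof.
\end{proof}

\end{document}
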